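\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{synopsis}[theorem]{Synopsis}
\newtheorem{situation}[theorem]{Situation}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\frp}{\mathfrak p}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\Frob}{Frob}
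\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{Invariant hypersurfaces for inseparable rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Cantat's theorem on totally invariant hypersurfaces to all dominant rational self-maps in characteristic $p>0$. With finitely many exceptions, the minimal such hypersurfaces come from a product of varieties on which an iterate of the map acts by powers of the partial Frobenius morphisms. As an application, we prove the Zariski dense orbit conjecture of Ghioca and Saleh in dimension $d$ when the ground field has transcendence degree at least $d-1$ over a field of definition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $f\colon X\dto X$ be a dominant rational self-map of a variety. If a non-constant rational function $g$ satisfies
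\begin{equation}\label{eq:invariant}
g\circ f=g,
\end{equation}
then its general level sets are hypersurfaces which coincide with their own preimage. A theorem of Cantat \cite{Can} provides a converse over the complex numbers: as soon as there are infinitely many such hypersurfaces, \eqref{eq:invariant} has a non-constant solution. For automorphisms this is also due to Bell, Rogalski and Sierra \cite{BRS}. Bell, Moosa and Topaz \cite{BMT} found an algebraic proof, which applies to correspondences as well.

In characteristic $p>0$, the theorem remains true for separable maps \cite{BMT}. As pointed out in that paper, it fails for the Frobenius of the projective line, and inseparable maps are left untreated there. The purpose of this article is to settle the case of an arbitrary self-map (Theorems \ref{thm:criterion} and \ref{thm:structure}). It turns out that the failure is entirely accounted for by Frobenius quotients, provided that one passes to an iterate and allows different powers of the Frobenius on different quotients. Both provisos are needed, see Example \ref{ex:intro}.

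\subsection{Definitions and results}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $\bbF\subset k$ be the algebraic closure of $\bbF_p$. Varieties are integral and separated. Let $X$ be a normal $k$-variety of dimension $d\geq 1$ with a dominant rational map $f\colon X\dto X$. For prime divisors $D,D'\subset X$, we write $D\to D'$ if $f$ is defined at the generic point of $D$ and sends it to the generic point of $D'$.

\begin{definition}
A \emph{hypersurface} $H\subset X$ is a non-empty finite union of prime divisors. It is \emph{totally invariant} if it equals its strict preimage, that is, if a prime divisor $D$ lies in $H$ exactly when $D\to D'$ for some prime divisor $D'\subset H$.
\end{definition}

\begin{theorem}\label{thm:criterion}
The following are equivalent:
\begin{enumerate}
\item There are infinitely many totally invariant hypersurfaces.
\item There are a function $g\in k(X)\setminus k$ and integers $a\geq 0$, $1\leq b\leq d$ such that
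\begin{equation}\label{eq:frobenius}
g\circ f^b=g^{p^a}.
\end{equation}
\end{enumerate}
\end{theorem}

More precisely, we locate almost all of these hypersurfaces. If a $k$-variety is defined over $\bbF_q$, we denote by $\Frob_q$ its $k$-linear $q$-Frobenius endomorphism. We also put $\Frob_1=\mathrm{id}$, on any $k$-variety.

\begin{theorem}[Propositions \ref{prop:product} and \ref{prop:vertical}]\label{thm:structure}
There are integers $N\geq 1$ and $n\geq 0$, powers $1\leq q_1<\dots<q_n$ of $p$, and $k$-varieties $Y_1,\dots,Y_n$ of positive dimension, with $Y_i$ defined over $\bbF_{q_i}$ if $q_i>1$, together with a dominant rational map
\[
\pi\colon X\dto Y_1\times\dots\times Y_n
\]
having the following properties:
\begin{enumerate}
\item One has $\pi\circ f^N=(\Frob_{q_1}\times\dots\times\Frob_{q_n})\circ\pi$.
\item For all but finitely many minimal totally invariant hypersurfaces $H$, there is an index $i$ such that no component of $H$ dominates $Y_i$.
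\end{enumerate}
\end{theorem}

\begin{example}\label{ex:intro}
For the partial Frobenius $(x,y)\mapsto (x^p,y)$ of $\bbA^2$, the hypersurfaces $\{x^{p^m}=x\}$ and $\{y=c\}$ are totally invariant. They come from two different factors, one with $q_i=p$ and one with $q_i=1$.

The map $f(x_1,\dots,x_d)=(x_2,\dots,x_d,x_1^p)$ satisfies $f^d=\Frob_p$. By Proposition \ref{prop:product}, any non-constant solution of \eqref{eq:frobenius} has $a/b=1/d$. So the bound $b\leq d$ is optimal.
\end{example}

The proofs in the separable case produce invariant functions from linear relations between invariant divisors. An inseparable map may pull back infinitely many prime divisors with multiplicities. A periodic orbit $D_0\to D_1\to\dots\to D_N=D_0$ with multiplicities $e_0,\dots,e_{N-1}$ then has a \emph{slope}
\begin{equation}\label{eq:slope}
s=\frac1N\log_p(e_0\cdots e_{N-1}),
\end{equation}
and linear relations are only useful between orbits of the same slope. Since $N$ is unbounded, the slopes could a priori all be different. Our main technical result excludes this. It does not require total invariance.

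\begin{theorem}[Section \ref{sec:slopes}]\label{thm:slopes}
There is a set $\Sigma$ of at most $d$ rational numbers, each with denominator at most $d$, which contains the slopes of all but finitely many periodic orbits of prime divisors.
\end{theorem}

The set $\Sigma$ consists of slopes of Newton polygons. These record which powers of the partial Frobenii make an algebraic relation between functions $y, y\circ f, y\circ f^2,\dots$ separable in each variable. Such exponents are known from the Lindstr\"om valuation of an algebraic matroid \cite{BDP,Car}.

We apply these results to the following form of the Zariski dense orbit conjecture.

\begin{conjecture}[Ghioca--Saleh \cite{GS1}]\label{conj:GS}
Let $K\neq\bbF$ be an algebraically closed field of characteristic $p$, and let $f$ be a dominant rational self-map of a $K$-variety $X$. Then at least one of the following holds:
\begin{enumerate}[(A)]
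\item Some $x\in X(K)$ has a well-defined and Zariski dense orbit.
\item There is a non-constant $g\in K(X)$ with $g\circ f=g$.
\item There are a variety $Y$ defined over some $\bbF_q$ with $\dim Y>\trdeg(K/\bbF)$, a dominant rational map $\pi\colon X\dto Y$ and an integer $N\geq1$ such that $\pi\circ f^N=\Frob_q\circ\pi$.
\end{enumerate}
\end{conjecture}

The conjecture is known for uncountable $K$ \cite{BGR}. It is also known for special classes of maps, among them regular self-maps of tori and of split semiabelian varieties defined over finite fields \cite{GS1,GS2}, and automorphisms of projective surfaces \cite{Xie}. For a general map, one may take for $x$ a generic point if $K$ has transcendence degree at least $\dim X$ over a field of definition. We lower this bound by one. This is the first range in which alternative (C) is needed, as the Frobenius of $\bbA^d$ shows.

\begin{theorem}[Section \ref{sec:orbits}]\label{thm:orbits}
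Conjecture \ref{conj:GS} holds if $X$ and $f$ are defined over a subfield $k\subset K$ with $\trdeg(K/k)\geq\dim X-1$. In particular, it holds over every $K\neq \bbF$ for all dominant rational self-maps of surfaces defined over a finite field.
\end{theorem}

\begin{remark}
We do not prove Conjecture \ref{conj:GS} in smaller transcendence degree. Nor do we treat the general correspondences of \cite{BMT}, for which the statement has to be modified further. For instance, let $\phi_1\colon\bbA^2\to\bbA^2/S_2$ be the quotient map, and put $\phi_2(x,y)=\phi_1(x^p,y)$. Each hypersurface $\{(x^{p^m}-x)(y^{p^m}-y)=0\}$ of $\bbA^2/S_2$ has the same preimage under $\phi_1$ and $\phi_2$. Comparing degrees in $x$ and $y$ shows that no non-constant $g$ satisfies $(g\circ\phi_1)^{p^a}=(g\circ\phi_2)^{p^b}$.
\end{remark}

\section{Recollections on rational maps and difference fields}\label{sec:recollections}

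We keep $k$, $X$, $d$ and $f$ as in the introduction. Put $L=k(X)$, and let $\sigma=f^*\colon L\to L$. The normalized valuation attached to a prime divisor $D$ is denoted by $v_D$. The relation $D\to D'$ means that
\[
v_D\circ\sigma=e\cdot v_{D'}
\]
for some integer $e\geq1$, called the \emph{multiplicity}. In this case we also write $D'=f(D)$. A \emph{cycle} is a periodic orbit of prime divisors, and its slope is defined by \eqref{eq:slope}. Different cycles have no member in common.

The following results are used without proof.

\begin{synopsis}\label{syn:input}
\leavevmode
\begin{enumerate}[(i)]
\item The divisor class group of a smooth variety over a finitely generated field is finitely generated. This is a consequence of the Mordell--Weil and N\'eron--Severi theorems, see \cite[Chapter 2, \S7]{Lang}.
\item For a $k$-variety $V$, the group $\calO(V)^\times/k^\times$ is finitely generated \cite{Ros}.
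\item If $k=\bbF$ and $V\subset X$ is a dense open subset on which $f$ is defined, then $V$ contains the whole orbit of a periodic closed point. Indeed, if everything is defined over $\bbF_q$, then Hrushovski's theorem \cite{Hru}, \cite[Theorem 0.1]{Var} yields $x\in V(\bbF)$ and $m\geq 1$ with $f(x)=\Frob_q^m(x)$.
\item A general hyperplane section of a locally closed subvariety of dimension at least $2$ in a projective space over $k$ is irreducible \cite[Th\'eor\`eme 6.3]{Jou}.
\end{enumerate}
\end{synopsis}

\subsection{Good divisors}\label{sec:good}
Let $\delta$ be the separable degree of $L/\sigma(L)$. There are dense smooth affine open subsets $U',U''\subset X$ such that $f$ restricts to a composition
\begin{equation}\label{eq:factorization}
U'\xrightarrow{\ \rho\ }W\xrightarrow{\ \varepsilon\ }U'',
\end{equation}
where $\rho$ is a finite universal homeomorphism and $\varepsilon$ is finite \'etale of degree $\delta$. To obtain these, normalize a sufficiently small $U''$ in $L$ and in the separable closure of $\sigma(L)$ in $L$. For each closed point $x\in U'$, the induced map
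\begin{equation}\label{eq:local}
\Spec\widehat\calO_{X,x}\longrightarrow\Spec\widehat\calO_{X,f(x)}
\end{equation}
is a homeomorphism.

We put $U=U'\cap U''$, and call a prime divisor \emph{good} if it meets $U$. All but finitely many prime divisors are good.

\begin{lemma}\label{lem:good}
\leavevmode
\begin{enumerate}
\item Every good prime divisor has a successor and a predecessor for the relation $\to$. The predecessor is unique if $\delta=1$.
\item Every totally invariant hypersurface is a finite union of minimal ones. All but finitely many minimal ones are cycles of good divisors.
\end{enumerate}
\end{lemma}

\begin{proof}
The existence statements in (1) hold because $U'\to U''$ is finite and surjective. Suppose $D\to D'$ with $D'$ good. The valuation ring of $v_D$ contains $\sigma(\calO(U''))$, and hence its integral closure $\calO(U')$. So $D$ meets $U'$, which gives the uniqueness for $\delta=1$.

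The minimal totally invariant hypersurfaces in a given one are the connected components of the graph defined by $\to$. In particular, a prime divisor lies in at most one of them, so almost all of them have only good components. For these, $D\mapsto f(D)$ is a surjective self-map of the finite set of components by (1). Thus, it is a cyclic permutation.
\end{proof}

\subsection{Fixed fields}
We need two classical facts from difference algebra. The endomorphisms at hand are not surjective, so we include the arguments.

\begin{lemma}\label{lem:difference}
Let $\tau$ be an endomorphism of a field $\Lambda$, with fixed field $C$.
\begin{enumerate}
\item If $M\subset\Lambda$ is a subfield with $\tau(M)\subset M$, then $M$ and $C$ are linearly disjoint over $M\cap C$.
\item If $\beta_1,\dots,\beta_m\in\Lambda$ are linearly independent over $C$, then $\det(\tau^{n_i}\beta_j)\neq0$ for suitable $n_1,\dots,n_m\geq0$.
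\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a shortest non-trivial $M$-linear relation between given elements of $C$, scaled so that one coefficient is $1$. Subtracting its image under $\tau$ gives a shorter relation. So all coefficients lie in $C$.

If (2) fails, there is a non-zero vector $(a_j)\in\Lambda^m$ with $\sum_ja_j\tau^n\beta_j=0$ for all large $n$. Choose one with minimal support and one entry equal to $1$. The vector $(\tau a_j)$ has the same property, so $a_j\in C$ for all $j$. Then $\tau^n(\sum_ja_j\beta_j)=0$ for large $n$, a contradiction.
\end{proof}

\section{Slopes of periodic divisors}\label{sec:slopes}

This section is devoted to the proof of Theorem \ref{thm:slopes}. We attach to a cycle a sequence which satisfies a tropical linear recurrence, with coefficients that do not depend on the cycle.

Fix an algebraic closure $\Omega$ of $L$, and extend $\sigma$ to a $k$-automorphism of $\Omega$. All valuations are real-valued. A finite family in $\bbR\cup\{\infty\}$ is called \emph{balanced} if its minimum is $\infty$ or is attained at least twice. We put $\log_p\infty=\infty$.

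\subsection{Partial Frobenius twists of a polynomial}
Let $F$ be a field of characteristic $p$, and let $R\in F[T_0,\dots,T_r]$ be irreducible. We denote by $c_j(R)$ the largest integer $c$ such that $p^c$ divides all exponents of $T_j$ in $R$, and put $c_j(R)=\infty$ if $T_j$ does not occur. Then $R$ arises from an irreducible polynomial $\widetilde R$ by the substitution
\[
T_j\mapsto T_j^{p^{c_j(R)}}\qquad (c_j(R)<\infty).
\]
For $c_j(R)<\infty$, let $R_j$ be the result of the same substitution in $\partial\widetilde R/\partial T_j$. It is non-zero by the maximality of $c_j(R)$, and its degree in $T_j$ is smaller than that of $R$. Hence, $R$ does not divide $R_j$.

\begin{lemma}\label{lem:taylor}
Let $\kappa\supset F$ be a field, and let $\calO$ be the perfection of $\kappa[[z]]$, with its valuation $\ord$ normalized by $\ord z=1$. Let $\eta\in\kappa^{r+1}$ be a zero of $R$ at which no $R_j$ vanishes. For $\theta_0,\dots,\theta_r$ in the maximal ideal of $\calO$, the family
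\[
\log_p\ord R(\eta+\theta),\qquad c_j(R)+\log_p\ord\theta_j\quad(0\leq j\leq r)
\]
is balanced.
\end{lemma}

\begin{proof}
Expanding $\widetilde R$ shows that $R(\eta+\theta)$ is a polynomial over $\kappa$ in the elements $\theta_j^{p^{c_j(R)}}$ with $c_j(R)<\infty$. It has no constant term, and its linear coefficients $R_j(\eta)$ are non-zero. So its order is at least the least order of these elements, with equality if that order occurs only once.
\end{proof}

\subsection{A three-term relation}

\begin{situation}\label{sit:step}
Let $F\subsetneq\Omega$ be the algebraic closure of a subfield of $L$ containing $k$, and assume $\sigma(F)=F$. Let $y\in L\setminus F$, and put $y_t=\sigma^t(y)$ for $t\geq 0$. Let $F'$ be the algebraic closure of $F(y_0,y_1,\dots)$ in $\Omega$.
\end{situation}

Let $r\geq1$ be minimal such that $y_0,\dots,y_r$ are algebraically dependent over $F$, and let $P\in F[T_0,\dots,T_r]$ be an irreducible relation between them. We abbreviate $c_j=c_j(P)$. Both $(y_0,\dots,y_{r-1})$ and $(y_1,\dots,y_r)$ are algebraically independent over $F$, so $c_0$ and $c_r$ are finite. Consequently, $\trdeg(F'/F)=r$ and $\sigma(F')=F'$. For a polynomial $R$, we write $R(y)$ instead of $R(y_0,\dots,y_r)$.

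\begin{definition}
A valuation $w$ of $\Omega$ which is trivial on $F$ is \emph{admissible} if the following hold:
\begin{enumerate}[(a)]
\item One has $w(y_j)\geq0$ for $0\leq j\leq r$, and $w(P_j(y))=0$ whenever $c_j<\infty$.
\item The residues of $(y_0,\dots,y_{r-1})$ generate a field of transcendence degree $r-1$ over $F$, and so do the residues of $(y_1,\dots,y_r)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:admissible}
For all but finitely many prime divisors $D$, every extension $w$ of $v_D$ to $\Omega$ which is trivial on $F$ and non-trivial on $F'$ is admissible.
\end{lemma}

\begin{proof}
A given element of $\Omega$ is integral over the local ring of $D$ for almost all $D$. Applying this to $y_j$ and $P_j(y)^{\pm1}$ gives (a).

Consider either of the two $r$-tuples in (b). If its residues were algebraically independent over $F$, then $w$ would be trivial on $F'$. For the lower bound, choose a transcendence basis $B$ of $L/k$ which contains the tuple and a transcendence basis of $F/k$. It defines a quasi-finite morphism from a dense open subset of $X$ to $\bbA^d$. If $D$ meets this subset, the residues of $B$ have transcendence degree $d-1$ over $k$. So passing to residues lowers the transcendence degree of any subset of $B$ by at most one.
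\end{proof}

Let $w$ be trivial on $F$ and non-negative on the polynomial ring $F[y_0,\dots,y_{r-1}]$, with a center of height one. The center is generated by $Q(y)$ for an irreducible $Q\in F[T_0,\dots,T_{r-1}]$. We define
\[
u_j(w)=c_j(Q)-\log_pw(Q(y))\quad(0\leq j\leq r-1),\qquad u_{-1}(w)=u_r(w)=\infty.
\]
At least one of these numbers is finite. Every $\gamma\in\Aut(\Omega/L)$ preserves $F$ and fixes the $y_j$. Therefore,
\begin{equation}\label{eq:scaling}
u_j(\lambda\cdot w\circ\gamma)=u_j(w)-\log_p\lambda\qquad(\lambda>0).
\end{equation}
If $w$ is admissible, then the definition applies to both $w$ and $w\circ\sigma$, and we put
\[
a(w)=u_{r-1}(w\circ\sigma)-c_r.
\]
The next result is a variant of the elimination property of valuated circuits, compare \cite{Car}. In addition to the exponents, it keeps track of the valuation $w$.

\begin{proposition}\label{prop:three}
If $w$ is admissible and $0\leq j\leq r$, then the triple
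\[
\big(u_j(w),\ u_{j-1}(w\circ\sigma),\ a(w)+c_j\big)
\]
is balanced.
\end{proposition}

\begin{proof}
For $j=r$ this is the definition of $a(w)$, so let $j<r$. Let $Q$ be as above, and let $Q'\in F[T_1,\dots,T_r]$ be such that $Q'(y)$ generates the center of $w$ on $F[y_1,\dots,y_r]$. Transport of structure along $\sigma$ gives
\begin{equation}\label{eq:shift}
u_{i-1}(w\circ\sigma)=c_i(Q')-\log_pw(Q'(y))\qquad(0\leq i\leq r).
\end{equation}
Let $\kappa\supset F$ be the residue field of $w$, and let $\eta\in\kappa^{r+1}$ be the residue of $(y_0,\dots,y_r)$. Lemma \ref{lem:taylor} applies to $P$ at $\eta$ by condition (a). It applies to $Q$ because $Q$ generates the ideal of relations between $\eta_0,\dots,\eta_{r-1}$ over $F$, and likewise to $Q'$.

\textbf{Step 1):} \textit{Comparing $Q$ and $Q'$.}
Let $\frp$ be the center of $w$ on $A=F[y_0,\dots,y_r]\cong F[T_0,\dots,T_r]/(P)$. It has height one by (b). Let $\widetilde A\subset A$ be the $F$-subalgebra generated by the $y_i^{p^{c_i}}$ with $c_i<\infty$ and the remaining $y_i$. Then $\widetilde A\cong F[T_0,\dots,T_r]/(\widetilde P)$, and $\widetilde A$ contains a $p$-power of every element of $A$. As $P_0(y)\notin\frp$, the ring $\widetilde A$ is smooth at the height one prime $\frp\cap\widetilde A$. So its localization there is a discrete valuation ring. Both $Q(y)$ and $Q'(y)$ are non-zero elements of $\frp$. It follows that
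\begin{equation}\label{eq:unit}
Q(y)^\alpha=\nu\cdot Q'(y)^\beta
\end{equation}
for some integers $\alpha,\beta>0$ and some $\nu\in A_\frp^\times$.

\textbf{Step 2):} \textit{Choosing an arc.}
Put $\theta_j=z$, and $\theta_i=0$ for $i\neq j,r$. There is an element $\theta_r\in\calO$ such that
\[
P(\eta+\theta)=0,\qquad\log_p\ord\theta_r=c_j-c_r.
\]
If $c_j=\infty$, take $\theta_r=0$. Otherwise, the implicit function theorem for $\widetilde P$ expresses $\theta_r^{p^{c_r}}$ as a power series of order one in $z^{p^{c_j}}$.

The assignment $y_i\mapsto\eta_i+\theta_i$ defines a local $F$-algebra homomorphism $A_\frp\to\calO$. We evaluate \eqref{eq:unit} once with $w$, and once with $\ord$ along this homomorphism. The result is
\begin{equation}\label{eq:proportional}
\log_p\ord Q(\eta+\theta)-\log_pw(Q(y))=\log_p\ord Q'(\eta+\theta)-\log_pw(Q'(y)),
\end{equation}
where both sides may be $\infty$.

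\textbf{Step 3):} \textit{Computing the orders.}
Since $Q$ does not involve $T_r$, Lemma \ref{lem:taylor} gives $\log_p\ord Q(\eta+\theta)=c_j(Q)$. So both sides of \eqref{eq:proportional} are equal to $u_j(w)$. By the same lemma, the triple
\[
\big(\log_p\ord Q'(\eta+\theta),\ c_j(Q'),\ c_r(Q')+c_j-c_r\big)
\]
is balanced. Subtract $\log_pw(Q'(y))$ from each entry and use \eqref{eq:shift}.
\end{proof}

\subsection{The Newton polygon}
In Situation \ref{sit:step}, let $\Sigma(P)$ be the set of real numbers $s$ for which the family $(c_j+sj)_{0\leq j\leq r}$ is balanced. These are the break points of the concave function $s\mapsto\min_j(c_j+sj)$. There are at most $r$ of them, and each has the form $(c_i-c_j)/(j-i)$ with $0\leq i<j\leq r$.

\begin{proposition}\label{prop:newton}
Let $D_0\to\dots\to D_N=D_0$ be a cycle of slope $s$, and let $w$ extend $v_{D_0}$ to $\Omega$. If $w\circ\sigma^t$ is admissible for all $t\geq0$, then $s\in\Sigma(P)$.
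\end{proposition}

\begin{proof}
Put $a_t=a(w\circ\sigma^t)$. The valuations $w\circ\sigma^{t+N}$ and $p^{sN}\cdot w\circ\sigma^t$ agree on $L$, so they are conjugate under $\Aut(\Omega/L)$. By \eqref{eq:scaling}, the sequence $a_t+st$ is periodic.

Fix $n\geq r$. For $0\leq j\leq r$, put
\[
x_j=u_j(w\circ\sigma^{n-j}),\qquad z_j=a_{n-j}+c_j.
\]
Then $x_r=\infty$, and we also put $x_{-1}=\infty$. Proposition \ref{prop:three} says that each triple $(x_j,x_{j-1},z_j)$ is balanced. In particular,
\begin{equation}\label{eq:chain}
x_j\geq\min(x_{j-1},z_j),\qquad x_{j-1}\geq\min(x_j,z_j).
\end{equation}
Suppose that $(z_j)$ has a finite minimum which is attained only at $j=i$. Starting from $x_{-1}$, the first inequality gives $x_{i-1}>z_i$. Starting from $x_r$, the second one gives $x_i>z_i$. This is impossible, as $(x_i,x_{i-1},z_i)$ is balanced. We have shown:
\begin{equation}\label{eq:recurrence}
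(a_{n-j}+c_j)_{0\leq j\leq r}\ \text{ is balanced for every }n\geq r.
\end{equation}

Some $a_t$ is finite. Otherwise, \eqref{eq:chain} for $n=r+j$ would give $u_j(w\circ\sigma^r)=\infty$ for all $j$. So the periodic sequence $a_t+st$ has a finite minimum, attained at some $t_0\geq r$. Assume $s\notin\Sigma(P)$, and let $i$ be the unique index minimizing $c_i+si$. For $n=t_0+i$, the expression
\[
a_{n-j}+c_j+sn=\big(a_{n-j}+s(n-j)\big)+(c_j+sj)
\]
has a finite minimum, attained only at $j=i$. This contradicts \eqref{eq:recurrence}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slopes}]
Choose a chain $k=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_m=\Omega$ in which every step is as in Situation \ref{sit:step}. Let $\Sigma$ be the union of the corresponding sets $\Sigma(P)$. The transcendence degrees of the steps add up to $d$, so $\Sigma$ has the required size and denominators.

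Discard the finitely many cycles containing a divisor that is excluded by Lemma \ref{lem:admissible} at some step. For any other cycle, choose $w$ as in Proposition \ref{prop:newton}, and let $i$ be minimal such that $w$ is non-trivial on $F_i$. Each $w\circ\sigma^t$ is trivial on $F_{i-1}$, is non-trivial on $F_i$, and extends a positive multiple of the valuation of a member of the cycle. So it is admissible for the $i$-th step, and Proposition \ref{prop:newton} applies.
\end{proof}

\section{Totally invariant hypersurfaces}\label{sec:main}

We now construct the map $\pi$ and prove Theorems \ref{thm:criterion} and \ref{thm:structure}.

\subsection{Frobenius quotients}

\begin{definition}
For $s\in\bbQ_{\geq0}$, let $E_s\subset L$ be the set of functions $g$ such that $\sigma^N(g)=g^{p^{sN}}$ for some $N\geq1$ with $sN\in\bbZ$.
\end{definition}

The equation persists if $N$ is replaced by a multiple. So $E_s$ is a subfield, and it is stable under $\sigma$. We have $k\subset E_0$, and $E_s\cap k=\bbF$ for $s>0$. Let $\varphi$ be the automorphism $g\mapsto g^p$ of the perfect closure $L^{\mathrm{perf}}$. It commutes with $\sigma$, and the equation above says that $g$ is fixed by the endomorphism $\varphi^{-sN}\sigma^N$.

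\begin{lemma}\label{lem:denominator}
Let $s=a/b$ with integers $a\geq0$, $b\geq1$. If $E_s\not\subset k$, then there is some $g\in L\setminus k$ with $\sigma^b(g)=g^{p^a}$.
\end{lemma}

\begin{proof}
An element of $E_s\setminus k$ is periodic under $\varphi^{-a}\sigma^b$. The elementary symmetric functions of its orbit are fixed. As $k$ is algebraically closed, one of them is non-constant, and a suitable $p$-power of it lies in $L$.
\end{proof}

\begin{proposition}\label{prop:product}
The composita $kE_s$ for the various $s$ are algebraically independent over $k$. In particular, there are only finitely many numbers $s_1<\dots<s_n$ with $E_{s_i}\not\subset k$. There are $N$, $Y_i$ and $\pi$ as in Theorem \ref{thm:structure} (1), with $q_i=p^{s_iN}$ and $k(Y_i)=kE_{s_i}$.
\end{proposition}

\begin{proof}
Consider any $0\leq s_1<\dots<s_m$, and choose transcendence bases $B_i\subset E_{s_i}$ of $kE_{s_i}/k$. We show by induction on $m$ that their union is algebraically independent, the case $m=1$ being clear. For $m\geq 2$, let $M$ be the perfect closure of the rational function field $k(B_1,\dots,B_{m-1})$. For sufficiently divisible $N$, it is stable under $\tau=\varphi^{-s_mN}\sigma^N$, and $B_m$ is fixed by $\tau$.

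Let $g\in M$ be fixed by $\tau$. After raising it to a $p$-power, we may assume that it is a rational function of $B_1,\dots,B_{m-1}$. Applying $\sigma^N$ multiplies its degree in a variable from $B_i$ by $p^{s_iN}$, whereas $\varphi^{s_mN}$ multiplies it by $p^{s_mN}$. So $g\in k$, and then $g\in\bbF$ because $s_m>0$. By Lemma \ref{lem:difference} (1), the monomials in $B_m$ are linearly independent over $M$. This completes the induction.

Each $kE_{s_i}$ is finitely generated over $k$, being a subfield of $L$. Choose generators in $E_{s_i}$, and let $Y_i$ be the closure of the image of the resulting rational map to affine space. If $s_i>0$, then $E_{s_i}$ and $k$ are linearly disjoint over $\bbF$, again by Lemma \ref{lem:difference} (1). Hence $Y_i$ is defined over a finite field. Any sufficiently divisible $N$ now has the desired properties, and $\pi$ is dominant by the first assertion.
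\end{proof}

\subsection{Vertical cycles}
A cycle is called \emph{vertical} if the valuation of one of its members is non-trivial on some $E_s$. Since $\sigma(E_s)\subset E_s$, the same then holds for all members, so none of them dominates the corresponding $Y_i$. Moreover, $s$ is the slope of the cycle, as one sees by taking valuations in $\sigma^N(g)=g^{p^{sN}}$.

Fix a finitely generated field $k_0\subset k$ over which $X$, $f$ and $U$ are defined, and let $k_1$ be its algebraic closure in $k$. The group $\Aut(k/k_0)$ acts on $L$ and commutes with $\sigma$. It therefore preserves slopes, verticality and total invariance of cycles.

\begin{lemma}\label{lem:moving}
A cycle of good divisors which has a member not defined over $k_1$ is vertical.
\end{lemma}

\begin{proof}
Let $D$ be such a member, and let $N$ be its period. The generic point of $D$ lies over the generic point of the model of $X$ over $k_1$. So the function field $L_1$ of that model lies in the local ring of $D$ and embeds in $k(D)$. Let $C\subset L_1$ be the fixed field of $\sigma^N$.

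Take a non-zero $h\in\calO(U)$ vanishing on $D$. We can write $h=\sum_j\lambda_j\beta_j$, where the $\beta_j\in L_1$ are linearly independent over $C$, and the $\lambda_j$ lie in the ring $k[C]\subset E_0$. For every $m\geq0$, the function
\[
\sigma^{Nm}(h)=\sum_j\lambda_j\,\sigma^{Nm}(\beta_j)
\]
vanishes on $D$. By Lemma \ref{lem:difference} (2), all $\lambda_j$ vanish on $D$. One of them is non-zero, so $v_D$ is non-trivial on $E_0$.
\end{proof}

Once the slope is fixed, we can compare divisors and units as in \cite{BRS,BMT}. Together with Lemma \ref{lem:good} (2) and Proposition \ref{prop:product}, the following result proves Theorem \ref{thm:structure}.

\begin{proposition}\label{prop:vertical}
All but finitely many totally invariant cycles of good divisors are vertical.
\end{proposition}

\begin{proof}
Assume the contrary. By Theorem \ref{thm:slopes}, infinitely many of the non-vertical ones have the same slope $s=a/b$, written in lowest terms. Let $\calP$ be the set of members of all non-vertical totally invariant cycles of good divisors with this slope. It is stable under $\Aut(k/k_0)$, and its elements are defined over $k_1$ by Lemma \ref{lem:moving}. We construct a function in $E_s$ with a zero or pole in $\calP$, which is a contradiction.

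\textbf{Step 1):} \textit{Eigendivisors.}
Each $D'\in\calP$ has a unique predecessor $D$, which lies in $\calP$. Define an endomorphism $\Theta$ of $\bbZ[\calP]$ by $\Theta(D')=eD$, where $e$ is the multiplicity. If $D$ has period $N$, then $\Theta^ND=p^{sN}D$. The number $p^{sN}$ is an integer, so $N=bm$ for an integer $m$. The non-zero effective divisor
\[
\Delta=\sum_{i=0}^{m-1}p^{a(m-1-i)}\,\Theta^{bi}D
\]
satisfies $\Theta^b\Delta=p^a\Delta$. The same holds for the sum of its finitely many conjugates over $k_0$. After multiplication by a power of $p$, that sum is defined over $k_0$. In this way we obtain a subgroup of infinite rank in $\ker(\Theta^b-p^a)$ which consists of divisors defined over $k_0$.

\textbf{Step 2):} \textit{Units.}
Let $G\subset L^\times$ be the group of functions whose divisor on $U$ lies in $\ker(\Theta^b-p^a)$. By Step 1) and Synopsis \ref{syn:input} (i), these divisors form a group of infinite rank. Let $V\subset U$ be the dense open set of points whose first $b$ iterates stay in $U$. If $g\in G$ has divisor $\Delta$ on $U$, then total invariance shows that $\sigma^b(g)$ has divisor $\Theta^b\Delta$ on $V$. We get a homomorphism
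\[
G\longrightarrow\calO(V)^\times/k^\times,\qquad g\longmapsto\sigma^b(g)/g^{p^a}.
\]
Its target is finitely generated by Synopsis \ref{syn:input} (ii). So there are $g_0,\dots,g_d\in G$ with linearly independent divisors on $U$, and constants $\lambda_i\in k^\times$, such that $\sigma^b(g_i)=\lambda_ig_i^{p^a}$.

\textbf{Step 3):} \textit{Removing the constants.}
If $a>0$, choose $\mu\in k$ with $\mu^{p^a-1}=\lambda_0$. Then $\mu g_0\in E_s$. If $a=0$, all monomials in the $g_i$ are eigenvectors of $\sigma^b$. The $d+1$ functions $g_i$ are algebraically dependent, so two different monomials have the same eigenvalue. Their quotient lies in $E_0$. In both cases, we have found an element of $E_s$ whose divisor on $U$ is a non-zero element of $\bbZ[\calP]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Assume (1). By Lemma \ref{lem:good} (2), Proposition \ref{prop:vertical} and Theorem \ref{thm:slopes}, there is a vertical cycle with slope $s\in\Sigma$. Then $E_s\not\subset k$, and Lemma \ref{lem:denominator} gives (2).

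Conversely, let $g$ be as in (2), and put $g_j=\sigma^j(g)$. Let $O\subset\bbF$ be an orbit of the permutation $c\mapsto c^{p^a}$. Let $H_O$ be the finite union of those prime divisors along which one of $g_0,\dots,g_{b-1}$ is regular with constant value in $O$. Since $g_b=g_0^{p^a}$, a relation $D\to D'$ implies that $D\subset H_O$ if and only if $D'\subset H_O$.

A given prime divisor lies in $H_O$ for at most $b$ orbits $O$. So for almost all $O$, the set $H_O$ is non-empty and has only good components. These have successors by Lemma \ref{lem:good} (1), so $H_O$ is totally invariant. As there are infinitely many orbits $O$, we obtain infinitely many such hypersurfaces.
\end{proof}

\section{Zariski dense orbits}\label{sec:orbits}

In this section, we deduce Theorem \ref{thm:orbits}. The point with dense orbit will be the generic point of a divisor; compare \cite{BGRS} in characteristic $0$. As in \cite{Ame}, a periodic point over a finite field keeps the orbit away from the indeterminacy locus.

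\subsection{Divisors with infinite orbit}

\begin{proposition}\label{prop:wandering}
Let $k=\bbF$ and $d\geq2$. Assume that $\trdeg(E_s/\bbF)<d$ for all $s$. Then there is an infinite sequence $D_0\to D_1\to D_2\to\cdots$ of pairwise distinct good prime divisors.
\end{proposition}

\begin{proof}
Let $V\subset U$ be a dense open subset on which all components $\pi_i\colon X\dto Y_i$ of $\pi$ are defined and flat. By Synopsis \ref{syn:input} (iii), it contains the orbit of a periodic closed point $o$. For any prime divisor $D$ through $o$, all iterates $f^m(D)$ are defined and good, since they contain $f^m(o)$. We have to choose $D$ such that there are infinitely many of them.

\textbf{Case 1):} \textit{Assume $\delta=1$.}
If $D\ni o$ has only finitely many iterates, then it belongs to a totally invariant cycle, by the uniqueness in Lemma \ref{lem:good} (1). By Proposition \ref{prop:vertical}, either $D$ is one of finitely many exceptional good divisors, or $D$ does not dominate some $Y_i$.

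In the second case, every component of a fiber of $\pi_i|_{D\cap V}$ has dimension at least $d-\dim Y_i$. By flatness, the fibers of $\pi_i|_V$ are of pure dimension $d-\dim Y_i$, which is positive by assumption. So $D$ contains a component of the fiber of $\pi_i|_V$ through $o$.

Thus, there are finitely many positive-dimensional subvarieties of $U$ such that $D$ contains one of them. Choose a closed point different from $o$ on each. Take a function on the affine variety $U$ which vanishes at $o$ and at none of these points. Any component through $o$ of its zero locus has infinitely many iterates.

\textbf{Case 2):} \textit{Assume $\delta>1$.}
There is a point $o'\neq o$ in $U'$ with $f(o')=f(o)$. In the notation of \eqref{eq:factorization}, choose hyperplanes in the tangent spaces of $W$ at $\rho(o)$ and $\rho(o')$ whose images under the differential of $\varepsilon$ are different.

There is a prime divisor of $W$ which is smooth at both points and has these tangent spaces. Indeed, consider the functions of bounded, sufficiently large degree on the affine variety $W$ which vanish at both points and whose differentials vanish on the hyperplanes. They embed the complement of the two points into projective space, so Synopsis \ref{syn:input} (iv) applies. Let $D\subset X$ be the closure of the preimage of this divisor under $\rho$.

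A \emph{branch} of a prime divisor at a closed point $x\in U'$ is a codimension one point of $\Spec\widehat\calO_{X,x}$ lying over the generic point of the divisor. The homeomorphisms \eqref{eq:local} map the branches of a good divisor injectively to branches of its successor. By construction, $D$ has a single branch $\beta$ at $o$ and a single branch $\beta'$ at $o'$, and $f(\beta)\neq f(\beta')$.

Suppose that $D$ has only finitely many iterates. Their branches at $o$ form a finite set, which is mapped injectively to itself by any iterate of $f$ fixing $o$. So there is some $M\geq1$ with $f^M(o)=o$ and $f^M(\beta)=\beta$. In particular, $f^M(D)=D$. Then $f^M(\beta')$ is a branch of $D$ at $o$, whence $f^M(\beta')=f^M(\beta)$. As $f^{M-1}$ is injective on $\Spec\widehat\calO_{X,f(o)}$, this contradicts $f(\beta)\neq f(\beta')$.
\end{proof}

\subsection{Extension of the ground field}

\begin{lemma}\label{lem:basechange}
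Let $X'$ be a geometrically integral variety over a field $k'$. Let $f$ be a dominant rational self-map of $X'$ all of whose invariant functions lie in $k'$, and let $V\subset X'$ be an affine open subset on which $f$ is defined. Let $K/k'$ be a field extension, and let $x\in V(K)$ be a point whose orbit stays in $V$. If the image of the orbit in $X'$ is dense, then the orbit is dense in $X'_K$.
\end{lemma}

\begin{proof}
Suppose that $\sum_j\lambda_j\otimes\beta_j\in K\otimes_{k'}\calO(V)$ vanishes on the orbit, where the $\beta_j$ are linearly independent over $k'$. By Lemma \ref{lem:difference} (2), some determinant $h=\det(\beta_j\circ f^{n_i})$ is a non-zero element of $k'(X')$. Its entries are regular at all points of the orbit. By density, $h(f^m(x))\neq0$ for some $m$. The equations $\sum_j\lambda_j\beta_j(f^{n_i+m}(x))=0$ now force all $\lambda_j$ to vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
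We may assume that $k$ is algebraically closed. We regard $X$ as a $k$-variety of dimension $d\geq1$, and replace it by its smooth locus. Assume that (B) fails. Then $E_0=k$ by Lemma \ref{lem:denominator}.

First let $k=\bbF$. If $\trdeg(K/\bbF)\geq d$, then $L$ embeds into $K$, and Lemma \ref{lem:basechange} gives (A). Otherwise, $\trdeg(K/\bbF)=d-1\geq1$. If some $E_s$ has transcendence degree $d$, then $s>0$, and (C) holds by Proposition \ref{prop:product}. In the remaining case, take $D_0$ as in Proposition \ref{prop:wandering}, and embed its function field into $K$. The orbit of the resulting point stays in $U$ and lies over the generic points of infinitely many prime divisors. So (A) follows from Lemma \ref{lem:basechange}.

Now let $k\neq\bbF$. Choose a finitely generated $\bbF$-algebra $R\subset k$ with $R\neq\bbF$, such that $X$ and $f$ are defined over its fraction field $k'$. Spread them out to a normal $\bbF$-variety $\mathcal X$ with a dominant rational self-map over $\Spec R$. Then $\dim\mathcal X=d+\dim R\geq2$.

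The field $E_0$ attached to $\mathcal X$ is $k\cap k'(\mathcal X)=k'$. Its transcendence degree over $\bbF$ is positive and smaller than $\dim\mathcal X$. By the algebraic independence in Proposition \ref{prop:product}, the hypothesis of Proposition \ref{prop:wandering} holds for $\mathcal X$. Let $D_0\subset\mathcal X$ be the resulting divisor.

The orbit of $D_0$ is dense, and $f$ acts over $\Spec R$. So $D_0$ dominates $\Spec R$, and its function field has transcendence degree $d-1$ over $k'$. It therefore admits a $k'$-embedding into $K$. Applying Lemma \ref{lem:basechange} to the generic fiber of $\mathcal X\to\Spec R$, we obtain (A).
\end{proof}

\end{document}
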